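\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nulls}{\mathcal{N}_0}
\newcommand{\fdr}{\mathrm{FDR}}
\newcommand{\fdp}{\mathrm{FDP}}
\newcommand{\lap}{\mathrm{Lap}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\title{A Short Proof of Private False Discovery Rate Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dwork, Su and Zhang showed that every procedure adaptive to the
Benjamini--Hochberg critical values approximately controls the false
discovery rate (FDR), provided only that the true null $p$-values are
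independent. We prove all three of their bounds in about a page, without
martingales and without quoting any other result. The proof has two steps:
\begin{enumerate}
\item A large false discovery proportion forces the Benjamini--Hochberg
procedure, run on the true nulls alone at a suitable level, to reject at
least as many hypotheses as there are false discoveries.
\item The number of these rejections obeys a leave-one-out inequality, and
each of the three bounds follows by substituting test functions into it.
\end{enumerate}
We then deduce the guarantees of their differentially private FDR algorithm,
and give a short proof of privacy for their one-shot top-$k$ mechanism.
\end{abstract}

\section{Introduction}

In {\em multiple hypothesis testing} one is given $p$-values
$p_1,\dots,p_m$ and must decide which null hypotheses to reject. The
Benjamini--Hochberg procedure (BHq) \cite{BH} rejects the $j$ smallest
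$p$-values, where $j$ is the largest index with $p_{(j)}\le qj/m$. Its
{\em step-down} variant instead stops just before the first index at which
this inequality fails. Under independence, both keep the expected fraction of
false discoveries at most $q$.

{\em Differential privacy} \cite{DMNS} requires randomization, and a
randomized procedure may reject one $p$-value while passing over a smaller
one. The usual proofs of FDR control then no longer apply. Dwork, Su and Zhang
\cite{DSZ15} resolved this with a robustness theorem for a broad class of
procedures, and built the first private FDR algorithm on it.

\paragraph{Contributions.}
Our main contribution is an elementary proof of this theorem, Theorem~1 of
\cite{DSZ15}. The proof is all of Section~\ref{sec:fdr} and depends on no other
section. We also prove the paper's two other principal results: the guarantees
of the private algorithm (Section~\ref{sec:private}) and the privacy of the
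one-shot mechanism (Section~\ref{sec:oneshot}).

\subsection{Description of Our Approach}

\paragraph{Adaptive procedures.}
Let $\nulls\subseteq\{1,\dots,m\}$ be the set of true nulls. For $i\in\nulls$,
validity of $p_i$ means that $p_i\ge0$ and $\Prob(p_i\le t)\le t$ for all
$t\ge0$; we allow values above $1$. If a procedure makes $R$ rejections, $V$ of
them in $\nulls$, put $\fdp=V/\max\{R,1\}$ and
\[
\fdr=\E[\fdp],\qquad \fdr_k=\E[\fdp;\,V\ge k],\qquad
\fdr^k=\E[\fdp;\,R\ge k].
\]
Since $V\le R$, we have $\fdr_k\le\fdr^k$.

\begin{definition}[\cite{DSZ15}]
A procedure, possibly randomized, is {\em adaptive} to the critical values
$qj/m$ if every $p$-value it rejects is at most $qR/m$.
\end{definition}

\begin{theorem}\label{thm:fdr}
Let $0<q\le1$ and suppose that the true null $p$-values are valid and jointly
independent. Every procedure adaptive to the critical values $qj/m$ satisfies
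\[
\fdr\le q\log(1/q)+q,\qquad \fdr_2\le2\sqrt2\,q,\qquad
\fdr_k\le\fdr^k\le\bigl(1+2/\sqrt{qk}\bigr)q\quad(k\ge1).
\]
\end{theorem}

Nothing is assumed about the false nulls. This is Theorem~1 of \cite{DSZ15}
with $C=2\sqrt2<3$, together with the strengthening to $\fdr^k$ given in
Section~3.2 of that paper.

\paragraph{Earlier proofs.}
After a reduction to uniform $p$-values, \cite{DSZ15} bounds $\fdr_2$ by
representing order statistics through exponential variables, constructing a
backward submartingale, applying Doob's $L\log L$ inequality and estimating a
Beta integral. The displayed estimates give the constant
$5/(1-e^{-1})\approx7.9$. A further integral handles $\fdr$, and a second
martingale with Doob's $L^2$ inequality handles $\fdr^k$. The later version
\cite{DSZ21} keeps the backward submartingale, expresses the optimal constant
for $\fdr_2$ as an expectation, and reports it to be about $2.4$.

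The closest work to ours is Su's FDR-linking theorem \cite{Su}. It compares an
adaptive procedure with BHq run on the true nulls, and obtains the first bound
of Theorem~\ref{thm:fdr} from Simes' inequality \cite{Simes}. As far as we
know, the shortest route to the whole theorem has been Su's argument for the
first bound and the two martingale arguments for the others.

\paragraph{Proving FDR control.}
We start from Su's comparison. Let $N$ be the number of rejections that BHq at
level $a=q/x$ makes among the true nulls alone. The linking theorem uses that
$\fdp>x$ implies $N\ge1$. In fact it implies $N\ge V>xR$, and with this the
three bounds reduce to
\begin{equation}\label{eq:three}
\Prob(N\ge1)\le a,\qquad \Prob(N\ge2)\le2a^2,\qquad \E N\le\frac a{(1-a)^2}.
\end{equation}
The leave-one-out method does not apply to an arbitrary adaptive procedure, as
\cite{DSZ21} points out. It does apply to $N$, and yields all of
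\eqref{eq:three} at once.

The facts in \eqref{eq:three} are essentially classical. The first is Simes'
inequality, the second follows from Sarkar's generalization of it
\cite{Sarkar}, and Finner and Roters \cite{FR} computed the mean of $N$ for
uniform $p$-values. The repeated leave-one-out step by which we prove them is
that of Ferreira and Zwinderman \cite{FZ}. What we add is the observation that
this step suffices for the entire theorem.

\section{Preliminaries on Differential Privacy}

A mechanism $M$ is {\em $(\eps,\delta)$-differentially private} if
$\Prob(M(x)\in S)\le e^\eps\,\Prob(M(x')\in S)+\delta$ for all adjacent inputs
$x,x'$ and all events $S$. The distribution $\lap(\lambda)$ has density
$e^{-|z|/\lambda}/(2\lambda)$, so a shift by $d$ changes its density by a
factor of at most $e^{|d|/\lambda}$. We quote one standard result, for use in
Theorem~\ref{thm:private}(a) only.

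\begin{lemma}[Advanced composition \cite{DRV}, in the form of \cite{BS}]
\label{lem:comp}
For $0<\delta<1$, the adaptive composition of $k$ mechanisms, each
$(\eps_0,0)$-differentially private, is
$\bigl(k\eps_0^2/2+\eps_0\sqrt{2k\log(1/\delta)},\,\delta\bigr)$-differentially
private.
\end{lemma}

The next lemma is folklore, and we recall its proof.

\begin{lemma}\label{lem:shift}
Call $x,x'\in\mathbb{R}^m$ adjacent if $\|x-x'\|_\infty\le\eta$. Adding
independent $\lap(\lambda)$ noise to each coordinate and reporting the set of
indices of the $k$ smallest results is $(2k\eta/\lambda,0)$-differentially
private.
\end{lemma}

\begin{proof}
If the noise vector $g$ produces the set $S$ on input $x$, then
$g-2\eta\one_S$ produces $S$ on input $x'$. This translation changes the
density by a factor of at most $e^{2k\eta/\lambda}$.
\end{proof}

\section{FDR Control of Adaptive Procedures}\label{sec:fdr}

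\subsection{A leave-one-out inequality}

Fix $0<a<1$. For $I\subseteq\nulls$ and integers $j\ge0$, define
\[
F_I(j)=|I|+\#\{i\in\nulls\setminus I:\ p_i\le aj/m\},\qquad
N_I=\max\{j:\ F_I(j)\ge j\}.
\]
Thus $N_I$ counts the rejections of BHq among the true nulls after the
$p$-values in $I$ are set to zero. Write $N=N_\emptyset$ and
$I+i=I\cup\{i\}$.

\begin{lemma}\label{lem:loo}
For every $I\subseteq\nulls$ and every function $\varphi\ge0$,
\begin{equation}\label{eq:loo}
\E\bigl[(N_I-|I|)\,\varphi(N_I)\bigr]\le
\frac am\sum_{i\in\nulls\setminus I}\E\bigl[N_{I+i}\,\varphi(N_{I+i})\bigr].
\end{equation}
\end{lemma}

\begin{proof}
We have $F_I(N_I)=N_I$, since otherwise $F_I(N_I+1)\ge F_I(N_I)\ge N_I+1$,
contradicting maximality. If $i\in\nulls\setminus I$ and $p_i\le aN_I/m$, then
$F_{I+i}(j)=F_I(j)$ for all $j\ge N_I$, and so $N_{I+i}=N_I$. Therefore
\[
(N_I-|I|)\,\varphi(N_I)
=\sum_{i\in\nulls\setminus I}\one\{p_i\le aN_I/m\}\,\varphi(N_I)
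\le\sum_{i\in\nulls\setminus I}\one\{p_i\le aN_{I+i}/m\}\,\varphi(N_{I+i}).
\]
As $N_{I+i}$ is a function of the other true null $p$-values, it is independent
of $p_i$. Given $N_{I+i}$, the last indicator thus has expectation at most
$aN_{I+i}/m$.
\end{proof}

\begin{lemma}\label{lem:three}
The three inequalities \eqref{eq:three} hold.
\end{lemma}

\begin{proof}
The sum in \eqref{eq:loo} has at most $m$ terms. Below, $\varphi(j)=0$ wherever
it is not specified.

(i) Taking $I=\emptyset$ and $\varphi(j)=1/j$ for $j\ge1$ gives
$\Prob(N\ge1)\le a$.

(ii) Taking $I=\{i\}$ and $\varphi(j)=1/(j-1)$ for $j\ge2$ gives
$\Prob(N_{\{i\}}\ge2)\le2a$, because $j\varphi(j)\le2$. Taking $I=\emptyset$
and $\varphi(j)=1/j$ for $j\ge2$ then gives
$\Prob(N\ge2)\le\frac am\sum_i\Prob(N_{\{i\}}\ge2)\le2a^2$.

(iii) Let $\mu_s=\max_{|I|=s}\E N_I$, with $\mu_s=0$ for $s>|\nulls|$. Taking
$\varphi=1$ gives $\mu_s\le s+a\mu_{s+1}$. Iterating,
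$\E N=\mu_0\le\sum_{s\ge0}sa^s=a/(1-a)^2$.
\end{proof}

\subsection{Controlling $\fdr$, $\fdr_2$ and $\fdr^k$}

\begin{proof}[Proof of Theorem~\ref{thm:fdr}]
Let $q<x<1$ and $a=q/x$. If $\fdp>x$, then $V>xR$, so the $V$ rejected true
null $p$-values are at most $qR/m\le aV/m$. Hence $F_\emptyset(V)\ge V$, and
\[
\fdp>x\quad\Longrightarrow\quad N\ge V>xR.
\]
By Lemma~\ref{lem:three} and, in the last line, Markov's inequality,
\begin{align*}
\Prob(\fdp>x)&\le\Prob(N\ge1)\le q/x,\\
\Prob(\fdp>x,\ V\ge2)&\le\Prob(N\ge2)\le2q^2/x^2,\\
\Prob(\fdp>x,\ R\ge k)&\le\Prob(N>kx)\le\frac a{kx(1-a)^2}=\frac q{k(x-q)^2}.
\end{align*}
Now integrate over $0<x<1$, bounding the probabilities by $1$ when $x\le q$.
Since $\int_0^\infty\min\{1,b^2/u^2\}\dd u=2b$, the three lines give
\[
\fdr\le q+q\log(1/q),\qquad \fdr_2\le2\sqrt2\,q,\qquad
\fdr^k\le q+2\sqrt{q/k}.\qedhere
\]
\end{proof}

\section{Private Adaptive Procedures}\label{sec:private}

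Following \cite{DSZ15}, two vectors $p,p'$ of $p$-values are
{\em $(\eta,\nu)$-neighbors} if for each $i$ either $p_i,p_i'<\nu$ or
$e^{-\eta}p_i\le p_i'\le e^\eta p_i$. Here $\nu>0$. Given $k\le m$ and a noise
scale $\lambda$, their algorithm runs as follows.
\begin{enumerate}
\item Set $x_i=\log\max\{p_i,\nu\}$.
\item ({\em Peeling.}) In round $j=1,\dots,k$, add fresh $\lap(\lambda)$ noise
to each remaining $x_i$, and remove the index $i_j$ with the smallest result.
Let $y_j$ be $x_{i_j}$ plus a further fresh $\lap(\lambda)$ variable.
\item Apply step-down BHq to $y_1,\dots,y_k$ with cutoffs
$\alpha'_j=\log(qj/m+\nu)+\Delta$, and reject the corresponding hypotheses.
\end{enumerate}
The shift in \cite{DSZ15} is $\Delta=(1+o(1))\lambda\log m$, and we take
$\Delta=\lambda(\log m+4\log\log m)$. Asymptotic statements refer to
$m\to\infty$ with $q$ fixed.

\begin{theorem}\label{thm:private}
The algorithm has the following properties.
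\begin{enumerate}
\item[(a)] If $\eps\le\log(1/\delta)$ and
$\lambda\ge6\eta\sqrt{k\log(1/\delta)}/\eps$, it is
$(\eps,\delta)$-differentially private with respect to $(\eta,\nu)$-neighbors.
\item[(b)] If step-down BHq rejects $k'\le k$ hypotheses, then with probability
$1-o(1)$ the algorithm rejects at least $k'$.
\item[(c)] If the true null $p$-values are valid and independent and
$\nu=o(1/m)$, the bounds of Theorem~\ref{thm:fdr} hold with $q$ replaced by
$\min\{1,(1+o(1))e^\Delta q\}$.
\end{enumerate}
\end{theorem}

Parts (b) and (c) hold for every $\lambda$, including the one in \cite{DSZ15}.
Part (a) is printed there without the factor $6$ and without a restriction on
$\eps$. We claim it only as stated above, since the printed form needs some
qualification.\footnote{Take $m=2$, $k=1$, $\eps=3$ and $\delta=1/e$, so that
the printed scale is $\lambda=\eta/3$. Compare $x=(z,z)$ with
$x'=(z+\eta,z-\eta)$, where $z$ is far below the cutoff and $\log\nu<z-\eta$.
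The output $\{1\}$ has probability arbitrarily close to $1/2$ on $x$ and at
most $2e^{-6}$ on $x'$, whereas $e^3\cdot2e^{-6}+1/e<0.47$.}

Each index is selected at most once. We may therefore draw independent
$Z_1,\dots,Z_m\sim\lap(\lambda)$ in advance, independently of the data and the
selection noise, and write $y_j=x_{i_j}+Z_{i_j}$. Part (b) rests on the
following accuracy bound, proved in the appendix. Here $x_{(j)}$ is the $j$th
smallest $x_i$.

\begin{lemma}\label{lem:acc}
For any $x$, with probability $1-O(1/\log m)$ we have $y_j\le x_{(j)}+\Delta$
for all $j\le k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:private}]
(a) Neighbors satisfy $\|x-x'\|_\infty\le\eta$. In each round, the index costs
$2\eta/\lambda$ in privacy by Lemma~\ref{lem:shift}, and the value costs
$\eta/\lambda$. Lemma~\ref{lem:comp} with $\eps_0=3\eta/\lambda$ bounds the
total by $\eps^2/(8\log(1/\delta))+\eps/\sqrt2\le\eps$. Step~3 is
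post-processing.

(b) For $j\le k'$ we have $p_{(j)}\le qj/m$, so $x_{(j)}\le\log(qj/m+\nu)$. On
the event of Lemma~\ref{lem:acc}, $y_j\le\alpha'_j$ for all $j\le k'$. The
cutoffs increase, so these inequalities persist when the $y_j$ are sorted.

(c) If $e^\Delta q\ge1$ the bounds are trivial. Otherwise
$\lambda\log m\le\log(1/q)$, so $\lambda=o(1)$. We absorb the noise into the
$p$-values, much as \cite{KGX} does for $e$-values, by setting
\[
\tilde p_i=p_ie^{Z_i}/(1-\lambda^2).
\]
For $i\in\nulls$ these are independent. They are also valid, because
$\Prob(\tilde p_i\le t)\le t(1-\lambda^2)\,\E e^{-Z_i}=t$. Every rejected $i$
satisfies $\log p_i+Z_i\le x_i+Z_i\le\alpha'_R$, and hence
\[
\tilde p_i\le\frac{q'R}m,\qquad\text{where}\quad
q'=\frac{e^\Delta(q+m\nu)}{1-\lambda^2}=(1+o(1))e^\Delta q.
\]
So the algorithm is adaptive with respect to the $\tilde p_i$, with no
exceptional event. If $q'\le1$, Theorem~\ref{thm:fdr} applies, and if $q'>1$
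the bounds are again trivial.
\end{proof}

\section{One-shot Mechanism for Reporting Top-$k$}\label{sec:oneshot}

The one-shot mechanism is the mechanism of Lemma~\ref{lem:shift} with $\eta=1$.
Let $i_1,\dots,i_k$ be the reported indices in increasing order of noisy value.

\begin{theorem}\label{thm:oneshot}
Let $L=\log(1/\delta)$, $0<\eps\le L$ and $\lambda\ge10\sqrt{kL}/\eps$. The
one-shot mechanism is $(\eps,\delta)$-differentially private. With probability
at least $1-1/m$, we have $x_{i_j}-x_{(j)}\le4\lambda\log m$ for all $j\le k$.
\end{theorem}

Replacing $\delta$ by $\delta/m$ gives the statement in \cite{DSZ15}. The proof
there and in \cite{QSZ} conditions on the $k$th noisy value and applies
Bennett's inequality twice. Cohen and Lyu \cite{CL} obtained a more general
result from their target-charging framework. We instead bound one moment of the
likelihood ratio, as in \cite{BS}, by the classical change-of-intensity
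computation for point processes \cite{JS}.

\begin{proof}
With probability at least $1-1/m$, every noise variable has absolute value at
most $2\lambda\log m$, which gives the accuracy bound. If $k\le L$, privacy
follows from Lemma~\ref{lem:shift}. Suppose $k>L$. We show that even the record
$\omega=(i_1,t_1,\dots,i_k,t_k)$ of the indices and their noisy values
$t_1<\dots<t_k$ is private.

The {\em hazard rate} of a random variable is its density divided by its upper
tail probability. For independent variables with hazard rates
$h=(h_1,\dots,h_m)$, the record has density
\[
P_h(\omega)=\prod_{j=1}^kh_{i_j}(t_j)\cdot
\exp\Bigl(-\sum_{i=1}^m\int_{-\infty}^{\tau_i}h_i(t)\dd t\Bigr),
\]
where $\tau_{i_j}=t_j$ and $\tau_i=t_k$ for all other $i$. The exponent is
linear in $h$.

The hazard rate of $\lap(\lambda)$ is $1/(\lambda(2e^{-t/\lambda}-1))$ for
$t\le0$ and $1/\lambda$ for $t\ge0$. Its logarithm is $(2/\lambda)$-Lipschitz.
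Thus the hazard rates $h,h'$ of the noisy values on adjacent inputs satisfy
\[
h_i'=(1+u_i)h_i,\qquad |u_i(t)|\le e^{2/\lambda}-1\le
b:=\frac\eps{4\sqrt{kL}},
\]
where we used $e^z-1\le5z/4$ for $0\le z\le1/5$. Put $s=2L/\eps\ge2$, so that
$b\le sb\le1/2$. Then $\tilde h_i=(1+s)h_i-sh_i'=(1-su_i)h_i$ lies between
$h_i/2$ and $3h_i/2$, and is therefore also a hazard rate. By linearity of the
exponent,
\[
P_h^{1+s}P_{h'}^{-s}
=P_{\tilde h}\prod_{j=1}^k\frac{(1+u_{i_j}(t_j))^{-s}}{1-su_{i_j}(t_j)}
\le P_{\tilde h}\,e^{ks(s+1)b^2}\le P_{\tilde h}\,e^L.
\]
The first inequality uses $\log(1+v)\ge v-v^2$ for $|v|\le1/2$, and the second
uses $ks(s+1)b^2\le\frac32k(sb)^2=3L/8$. Integrating, the expectation of
$(P_h/P_{h'})^s$ under $P_h$ is at most $e^L$. By Markov's inequality,
$P_h\le e^\eps P_{h'}$ outside a set of $P_h$-probability at most
$e^{L-s\eps}=\delta$. This implies $(\eps,\delta)$-differential privacy.
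\end{proof}

\section{Discussion}

The proof of Theorem~\ref{thm:fdr} never examines the procedure beyond the
implication $\fdp>x\Rightarrow N\ge V>xR$. This is why neither privacy noise nor
adversarial false nulls cause any difficulty. It uses $m$ only as an upper bound
on $|\nulls|$, so running it with $|\nulls|$ in place of $m$ replaces $q$ by
$q|\nulls|/m$ throughout. It does not recover the optimal constants for
$\fdr_k$ identified in \cite{DSZ21}, which go beyond the theorem of
\cite{DSZ15}.

\appendix
\section{Technical Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:acc}]
Rescale so that $\lambda=1$, assume $m\ge3$, and put $\theta=1-1/\log m$. A
$\lap(1)$ variable exceeds any real $t$ with probability at most
$1/(1+e^t/2)$. So $r$ independent copies all exceed $t$ with probability at most
\begin{equation}\label{eq:min}
\min\{1,\,2e^{-t}/r\}\le(2e^{-t}/r)^\theta.
\end{equation}
Except with probability $me^{-\Delta}=(\log m)^{-4}$, every $Z_i$ is at most
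$\Delta$. Condition on such values of $Z_1,\dots,Z_m$, and let
$A_i=\{l:\ x_l<x_i+Z_i-\Delta\}$. Note that $i\notin A_i$.

Suppose that $i_j=i$ and $y_j>x_{(j)}+\Delta$. Then $j\le|A_i|$, and at least
$r=|A_i|-j+1$ members of $A_i$ remain at the start of round $j$. For $i$ to be
selected, the selection noise of each of them must exceed $g+\Delta-Z_i$, where
$g$ is the selection noise of $i$ in that round. Given $g$ and the earlier
rounds, \eqref{eq:min} bounds the probability of this by
$(2e^{Z_i-g-\Delta}/r)^\theta$.

For fixed $i$, different rounds give different values of $r\le m$. We sum over
$i$ and $r$ and take expectations, using
$\E e^{\theta Z_i}=\E e^{-\theta g}=1/(1-\theta^2)\le\log m$ and
$\sum_{r\le m}r^{-\theta}\le m^{1-\theta}/(1-\theta)=e\log m$. The probability
that some $y_j$ exceeds $x_{(j)}+\Delta$ is therefore at most
\[
(\log m)^{-4}+2e\,m(\log m)^3e^{-\theta\Delta}=O(1/\log m),
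\]
because $e^{-\theta\Delta}=e^{-\Delta}e^{\Delta/\log m}
=O\bigl(m^{-1}(\log m)^{-4}\bigr)$.
\end{proof}

\end{document}
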